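\documentclass{amsart}
\usepackage{mathtools,amssymb,xcolor,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\refl}{\mathtt{refl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ul}{\underline}

\title[$K$-webs for three-row increasing tableaux]{$K$-webs for three-row increasing tableaux and the orbits of plane partitions of height three}
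\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patrias, Pechenik, and Striker asked for planar diagrams on which $K$-promotion of three-row rectangular increasing tableaux acts by rotation and $K$-evacuation acts by reflection. We solve this problem. The diagrams extend Kuperberg's $\fsl_3$ webs by allowing vertices of any higher degree, with an interior black vertex of degree $k$ carrying one of $k-2$ labels. From them we obtain the complete orbit structure of rowmotion on plane partitions in a $3\times d\times c$ box. In particular, MacMahon's polynomial gives a cyclic sieving for this action exactly when $\gcd(d+1,c+1)=1$ or $\min(d,c)\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Promotion} of standard Young tableaux is defined by a long sequence of slides, and its orbits are usually hard to describe. For rectangles with two or three rows, a picture makes them transparent. These tableaux are in bijection with the $\fsl_2$ and $\fsl_3$ \emph{webs} of G.~Kuperberg \cite{Kup,KK}, and the bijections turn promotion into rotation \cite{PPR} and evacuation into reflection \cite{PP}.

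\emph{Increasing tableaux}, which come from $K$-theoretic Schubert calculus \cite{TY}, have their own operators of $K$-promotion and $K$-evacuation. On rectangles, $K$-promotion is equivalent to \emph{rowmotion} on plane partitions in a box \cite{DPS}, an action studied by P.~Cameron and D.~Fon-Der-Flaass \cite{CF}. For two rows, O.~Pechenik \cite{Pec} showed that the right pictures are noncrossing set partitions. B.~Rhoades \cite{Rho} and then R.~Patrias, Pechenik, and J.~Striker \cite{PPS} developed these into webs for the Specht modules $S^{(d,d,1^\ell)}$. For four or more rows, the order of $K$-promotion can exceed the size $q$ of the alphabet \cite{Pec}, which rules out pictures with $q$ boundary points. The remaining case of three rows was posed as \cite[Problem~4.2]{PPS}. We solve it with the following diagrams.

\begin{definition}\label{def:web}
A \newword{$K$-web} is a bipartite graph drawn without crossings in a disk, up to isotopy, with black boundary vertices $1,\dots,q$ in clockwise order, such that
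\begin{enumerate}
\item every component contains a boundary vertex;
\item every interior vertex has degree at least $3$;
\item every interior face (one that borders no arc of the circle) has at least $6$ sides;
\item every interior black vertex of degree $k$ carries a \newword{label} $\alpha\in\{0,\dots,k-3\}$.
\end{enumerate}
Boundary vertices may have any degree. The \newword{width} of a $K$-web is
\[
\sum_{v\text{ white}}(\deg v-2)-\#\{\text{interior black vertices}\}.
\]
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[b/.style={circle,fill,inner sep=1.5pt},w/.style={circle,draw,fill=white,inner sep=1.5pt}]
\draw[gray] (0,0) circle (1);
\foreach \i in {1,...,6}{\node[b] (v\i) at ({150-60*\i}:1) {}; \node at ({150-60*\i}:1.25) {\tiny\i};}
\foreach \i/\j/\k in {1/2/3,3/4/5,5/6/1}{\node[w] (u) at ({150-60*\j}:0.6) {}; \draw (v\i)--(u)--(v\j) (u)--(v\k);}
\begin{scope}[xshift=4cm]
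\draw[gray] (0,0) circle (1);
\node[b] (o) at (0,0) {}; \node at (0.27,0) {\tiny $1$};
\foreach \i in {1,...,8}{\node[b] (z\i) at ({112.5-45*\i}:1) {}; \node at ({112.5-45*\i}:1.25) {\tiny\i};}
\foreach \i/\j in {1/2,3/4,5/6,7/8}{\node[w] (u) at ({90-45*\i}:0.6) {}; \draw (z\i)--(u)--(z\j) (u)--(o);}
\end{scope}
\end{tikzpicture}
\caption{The $K$-webs of the tableaux with rows $123/245/356$ and $135/247/468$. Both have width $3$.}\label{fig:webs}
\end{figure}

Let $\rot$ renumber boundary vertex $i+1$ as $i$. Let $\refl$ take the mirror image and renumber $i$ as $q+1-i$. Both keep the labels. Write $\inc^{\le q}(3\times d)$ for the increasing tableaux of shape $(d,d,d)$ with entries in $\{1,\dots,q\}$, and write $\psi$ and $\epsilon$ for $K$-promotion and $K$-evacuation.

\begin{theorem}\label{thm:main}
There is an explicit bijection $\Gamma$ from $\inc^{\le q}(3\times d)$ to the set of $K$-webs of width $d$ with $q$ boundary vertices, such that
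\[
\Gamma(\psi T)=\rot\,\Gamma(T)\quad\text{and}\quad\Gamma(\epsilon T)=\refl\,\Gamma(T).
\]
The tableau $T$ uses all $q$ values if and only if $\Gamma(T)$ has no isolated vertex.
\end{theorem}

In particular $\psi^q$ is the identity, as predicted in \cite[Conjecture~4.12]{DPS}. The diagrams give much more than the period. By classifying $K$-webs according to their center of symmetry, we count the fixed points of every power of $\psi$ in Theorem~\ref{thm:orbits}. This determines the orbit sizes of rowmotion on plane partitions of height three.

D.~Rush and X.~Shi \cite{RS} proved that in height two these orbits obey a \emph{cyclic sieving phenomenon} \cite{RSW} with MacMahon's polynomial, and they observed that this fails for the $3\times3\times3$ box. We find exactly when it holds. The failures come from the labels on a central black vertex.

\begin{theorem}\label{thm:csp}
Let $d,c\ge1$, and let $M(t)$ count plane partitions in a $3\times d\times c$ box by volume. Rowmotion, as an action of the cyclic group of order $d+c+2$, exhibits cyclic sieving with $M(t)$ if and only if $\gcd(d+1,c+1)=1$ or $\min(d,c)\le2$.
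\end{theorem}

\begin{remark}
Several ingredients have precedents. White vertices of higher degree occur in J.~Kim's webs for $S^{(d,d,d,1^\ell)}$ \cite{Kim}, and a link between such webs and three-row increasing tableaux was proposed in \cite{PPS2}. Boundary vertices of higher degree occur in \cite{FP}. Our construction of $\Gamma$ extends the growth algorithm of \cite{KK} and the labeling by depth in \cite{PPR}, and our dual complexes generalize the diskoids of \cite{FKK}. The strategy of checking that growth rules commute with promotion is used in \cite{GPPSS}. The orbits of the tableaux that use all values when $q=d+3$ were found in \cite{GPSS}.
\end{remark}

Section~\ref{sec:background} describes tableaux as words and recalls what we need about $K$-promotion and plane partitions. Section~\ref{sec:main} constructs $\Gamma$, proves its equivariance, and counts orbits. Section~\ref{sec:final} compares $K$-webs with ordinary webs and poses a problem.

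\section{Background}\label{sec:background}

\subsection{Increasing tableaux as words}
An \newword{increasing tableau} has strictly increasing rows and columns. A \newword{letter} is a subset of $\{1,2,3\}$, written without braces. We identify $T\in\inc^{\le q}(3\times d)$ with the word $x_1\cdots x_q$, where $x_j$ is the set of rows containing $j$. If the entries up to $j$ fill the shape $\lambda$, then position $j$ has \newword{weight} $(a,b)=(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$ and \newword{level} $a+b$.

A letter $x$ can be \newword{read} at $(a,b)$ provided that $a\ge1$ if $2\in x$, and $b\ge1$ if $3\in x$. Reading it adds a box to each row in $x$. The words of rectangular tableaux are exactly the \newword{closed} words, those that can be read from $(0,0)$ and end at $(0,0)$. We abbreviate
\[
\A=1\cdot2,\qquad \B=1\cdot23,\qquad \CC=1\cdot3,\qquad \D=12\cdot3,\qquad \E=2\cdot3,
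\]
and treat these five symbols as single letters when discussing positions and levels. The letters $1,12,\A$ raise the level by one, and $3,23,\E$ lower it by one. All others are \newword{flat}.

Reversing a word and exchanging $1$ with $3$ gives an involution $T\mapsto T^\#$. It rotates the tableau by $180^\circ$ and complements the entries. It exchanges $\A$ with $\E$ and $\B$ with $\D$.

\subsection{$K$-promotion and $K$-evacuation}\label{sec:slide}
Let $\tau_k$ exchange the values $k$ and $k+1$ in all boxes that are not adjacent to a box with the other value. Put $\psi_k=\tau_{k-1}\cdots\tau_1$. Then $\psi=\psi_q$ and $\epsilon=\psi_1\cdots\psi_q$ (see \cite[\S2.4]{PPS}).

On words, $\psi$ is the following \newword{slide}. Remove $x_1$ and set $H=x_1$; the set $H$ records the rows of the boxes being moved. Visit the other letters from left to right. At a letter $x$ that was read at $(a,b)$ in the original word, say that
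\begin{itemize}
\item row $1$ \newword{fires} if $1\in H$, $2\in x$, and $a=1$;
\item row $2$ \newword{fires} if $2\in H$, $3\in x$, and $b=1$.
\end{itemize}
Thus row $i$ fires when a moving box in row $i$ lies directly above a box of $x$. In that case, $i+1$ moves from $x$ to $H$ unless it is already in $H$, and $i$ moves from $H$ to $x$ unless it is already in $x$. At the end, append $H$ as the last letter. The moving boxes are corners of the current shape, so
\begin{equation}\label{eq:holes}
1\in H\implies a\ge1,\qquad 2\in H\implies b\ge1.
\end{equation}

For integers $i\le j\le i+q$, let $\lambda_T(i,j)$ be the shape filled by the entries at most $j-i$ in $\psi^iT$. Given $\lambda_T(i+1,j)$ and $\lambda_T(i,j+1)$, the two shapes $\lambda_T(i,j)$ and $\lambda_T(i+1,j+1)$ are exchanged by an involution $\tau$. This local rule is unaffected by adding full columns. Applying it repeatedly gives three facts.
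\begin{enumerate}
\item[(G1)] Fix a chain of intervals $(i,j)$ growing by one unit at a time from length $0$ to length $q$. The shapes along it determine $T$, and every closed word arises from such a sequence of shapes.
\item[(G2)] The weights of $\lambda_T$ on subintervals of $(0,k)$ depend only on the first $k$ letters of $T$. Those on intervals containing $(0,k)$ depend only on the remaining letters.
\item[(G3)] The entries at most $j$ in $\epsilon T$ fill the shape $\lambda_T(q-j,q)$.
\end{enumerate}

\subsection{Plane partitions}\label{sec:pp}
Let $q=d+c+2$. By \cite[\S4]{DPS}, rowmotion on plane partitions in a $3\times d\times c$ box is in equivariant bijection with $\psi$ on $\inc^{\le q}(3\times d)$. In terms of $t$-factorials, MacMahon's formula reads
\begin{equation}\label{eq:macmahon}
M(t)=\frac{[q]!\,[q-1]!\,[q-2]!\,[2]!}{[d]!\,[d+1]!\,[d+2]!\,[c]!\,[c+1]!\,[c+2]!}.
\end{equation}
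Cyclic sieving means that for each $p\mid q$, the number of fixed points of $\psi^{q/p}$ equals $M(\zeta)$ for the primitive $p$th roots of unity $\zeta$. Subtracting $i+j-1$ from the entry in box $(i,j)$ identifies the tableaux satisfying $T^\#=T$ with self-complementary plane partitions. Their number is $M(-1)$ \cite{Sta,Ste}.

\section{Main results}\label{sec:main}

We define $\Gamma$ by tiling the dual complex of a web. Sections~\ref{sec:tiles}--\ref{sec:unfold} show that it is a bijection. Sections~\ref{sec:promotion} and~\ref{sec:evacuation} complete the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:orbits} proves Theorem~\ref{thm:csp}.

An empty letter in position $j$ will correspond to an isolated boundary vertex $j$. It passes through the slide unchanged, and it only repeats a row and a column of the array $\lambda_T$. We may therefore delete empty letters and isolated vertices in all constructions and restore them afterwards.

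\subsection{Tiles}\label{sec:tiles}
The \newword{dual complex} $G^*$ of a $K$-web $G$ has one \newword{corner} in each face. It has a polygon around each vertex, with one side crossing each edge at that vertex. The polygon of a boundary vertex has one extra \newword{rim} side, facing the circle. The complex $G^*$ is planar and contractible, and its boundary runs through the $q$ rim sides in order. The arcs between consecutive boundary vertices are \newword{gaps}, and gap $i$ follows vertex $i$.

A \newword{tile} is a colored polygon whose sides carry letters, together with a \newword{base}, which is a side or a corner. In the latter case it is an \newword{apex tile}. Its \newword{top} is the word read clockwise along the sides other than the base, starting from the base. The white tiles are as follows, with $j\ge0$.
\[
\begin{array}{c|ccccc}
\text{base}&\text{corner}&\B&\CC&\D&2\\ \hline
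\text{top}&1\cdot2\cdot3&1\cdot123^j\cdot23&1\cdot123^j\cdot3&12\cdot123^j\cdot3&12\cdot123^j\cdot23
\end{array}
\]
We call the first the \newword{triangle} and the last a \newword{cap}.

The base of a black tile is a corner or one of $2,12,23,123$. Its top is obtained from $\B^iX\D^j$ by deleting the first $3$ unless the base contains $3$, and deleting the last $1$ unless the base contains $1$. (A corner contains neither. The deletions turn a $\B$ into $\A$ and a $\D$ into $\E$, or act on $X$ if $i=0$ or $j=0$.) There are two kinds.
\begin{itemize}
\item An \newword{inner} tile has $i=\alpha+1$ and $j=\beta+1$ with $\alpha,\beta\ge0$. Here $X=\CC$ if the base is a corner, and $X$ is empty otherwise. It has $\alpha+\beta+3$ sides and carries the label $\alpha$.
\item An \newword{outer} tile has $i,j\ge0$. Here $X=\ul{13}$ and $i+j\ge1$ if the base is a corner, and $X=\ul{123}$ otherwise. The underlined side is a rim side.
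\end{itemize}
For example, an inner tile has top $\A\B^\alpha\CC\D^\beta\E$ if its base is a corner, and top $\A\B^\alpha\D^\beta\E$ if its base is $2$. The outer tile with base $2$ and top $\ul2$ is the \newword{stub}.

Starting from a single corner, we lay tiles by two rules. They act on the \newword{frontier}, the word read around the complex from the starting corner.
\begin{enumerate}
\item[(R1)] Replace a letter that is not underlined by the top of a tile with that base.
\item[(R2)] Insert the top of an apex tile at any position. At each end of the inserted word, we may then cancel a pair $\E\cdot1$ or $3\cdot\A$ made of one old and one new letter, neither underlined.
\end{enumerate}
A cancellation glues two sides into a \newword{seam}. The resulting complex of tiles is a \newword{tiling}, and it is \newword{complete} if its whole frontier is underlined. A complete tiling is dual to a bipartite graph in the disk. We merge each cap with the triangle beneath it, and the outer tiles become the boundary vertices.

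The following properties are read off from the list of tiles.
\begin{enumerate}
\item[(T1)] A rule changes neither the net weight of the affected segment nor the set of weights at which it can be read. So every frontier is closed, and corners have well-defined weights.
\item[(T2)] Define the level of a tile as the largest level of its corners. The base of a tile of level $N$ has level $N-1$, except for stubs and for tiles based on $12$, $23$, or $123$. These are based on a white tile of level $N$. Tiles sharing a seam have the same level and the same lowest corner, and at least one of them is an apex tile.
\item[(T3)] A rule changes the number of $1$'s in the frontier by the same amount as it changes the width plus the number of letters $\A,\dots,\E$ in the frontier. Hence a complete tiling of width $d$ has a frontier with $d$ columns.
\end{enumerate}
The rules are local, so tiles can be laid in any order in which each finds its base present and each tile based on a side precedes its partners along seams. For the same reason, deleting some tiles leaves a tiling, provided that every remaining tile keeps its base. (A corner base is kept if it is the starting corner or belongs to a remaining tile of lower level.)

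\subsection{From words to tilings}\label{sec:peel}

\begin{proposition}\label{prop:peel}
Every closed word, once underlined, is the frontier of exactly one complete tiling.
\end{proposition}

\begin{proof}
Call a closed word an \newword{$N$-word} if all its positions have level at most $N$, and every letter that is not underlined is a $2$, $\B$, $\CC$, or $\D$ at level $N$. We show by induction that each $N$-word is the frontier of exactly one tiling with tiles of level at most $N$. The only $0$-word is empty.

For $N\ge1$, an \newword{excursion} is a factor that rises to level $N$, continues with flat letters, and falls again. Transform an $N$-word in three steps.
\begin{enumerate}
\item[(P1)] Remove the underline from each $\ul2$ at level $N$. Then replace each $2$ at level $N$ by $\E\cdot\A$.
\item[(P2)] Link consecutive letters of an excursion if the first is $\A$ or $\B$, or the second is $\D$ or $\E$. This cuts the excursion into \newword{blocks}. Each block has the form $\B^iX\D^j$, with the first $3$ deleted if it begins the excursion and the last $1$ deleted if it ends it. Here $X\in\{\CC,\ul{13},\ul{123}\}$, or else $X$ is empty and $i,j\ge1$.

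If $X$ is empty or $\ul{123}$, the block is the top of a unique black tile based on a side; replace it by that base. Otherwise it is the top of a unique black apex tile, with the first side cancelled unless the block begins the excursion, and the last side cancelled unless it ends it. Replace the block by the letters they were cancelled against, namely $3\cdot1$, $3$, $1$, or nothing.
\item[(P3)] Each excursion now consists of $1$ or $12$, a power of $123$, and $3$ or $23$. It is the top of a white tile based on a side; replace it by that base.
\end{enumerate}
By (T1), the result is an $(N-1)$-word. The reverse of each step is an application of the rules, which proves existence.

For uniqueness, take any tiling with tiles of level at most $N$ whose frontier is the given word. Delete its stubs of level $N$, and then its triangles of level $N$. The sides $1$ and $3$ of these triangles are seams, since an $N$-word has no such letters without underline. So the deletion performs (P1).

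Every letter of an excursion now belongs to a black tile of level $N$. The exposed sides of such a tile are consecutive and linked. They do not end with $\A$ or $\B$, and they do not begin with $\D$ or $\E$, so they form a whole block. By (T2), a black tile based on a side shares seams only with triangles, so its entire top is exposed. The block therefore determines the tile, and deleting the black tiles of level $N$ performs (P2).

The remaining tiles of level $N$ are white and based on sides, and deleting them performs (P3). Thus the word determines the tiles of level $N$ and how they are attached. Induction determines the rest.
\end{proof}

We define $\Gamma(T)$ to be the labeled graph dual to the tiling of $T$.

\begin{example}
The first tableau of Figure~\ref{fig:webs} is $\ul1\cdot\ul{12}\cdot\ul{13}\cdot\ul2\cdot\ul{23}\cdot\ul3$. For $N=2$, step (P1) gives the blocks $\ul{12}$, $\ul{13}\,\E$, and $\A\,\ul{23}$. Step (P2) replaces them by $12$, $3$, and $2$, and (P3) leaves $\ul1\,\D\,2\,\ul3$. For $N=1$ the blocks are $\ul1\,\D\E$ and $\A\,\ul3$, and both disappear. The second tableau is $\A\B\CC\E$, with each of these letters written out and underlined. This gives four white vertices around an inner tile with $\alpha=1$.
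\end{example}

\subsection{From webs to tilings}\label{sec:unfold}
Consider a tiling whose frontier is an $N$-word, and a corner $z$ of level $N\ge1$ that is on no rim side. Let $x$ and $x'$ be the letters before and after $z$. Lay tiles $L$ and $R$ of level $N+1$ on them. Suppose we wish to surround $z$ by adding $f$ polygons between $L$ and $R$, with alternating colors, as tiles with lowest corner $z$.

\begin{lemma}\label{lem:corner}
The rules allow this if and only if the resulting face of the dual graph has at least six sides. In that case the bases of the $f$ tiles are uniquely determined.
\end{lemma}

\begin{proof}
Let $\kappa$ be the number of tiles of level $N$ at $z$. They form a path. A tile in the interior of this path has both of its sides at $z$ glued to tiles of level $N$. So it is a white tile based on a side, or the black tile with top $\A\E$. No two such tiles are adjacent, by (T2), and hence $\kappa\le3$. If $\kappa=3$, the two end tiles are both triangles, or they are black tiles whose exposed tops end and begin at $z$. In either case $x\ne\B$ and $x'\ne\D$. If $\kappa=1$, then $xx'$ is a factor of a black top. In that case neither letter is $2$, and $x=\B$ or $x'=\D$.

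Put $f_0=2$ if $L$ ends with $23$ or $R$ begins with $12$, and $f_0=1$ otherwise. So $f_0=2$ exactly when $x=\B$, or $x'=\D$, or one of $L,R$ is a cap. A side $23$ or $12$ at $z$ must be the base of the adjacent black tile, and the other new tiles must be apex tiles. The only obstruction is a seam between two tiles based on sides. Since colors alternate, the rules allow the $f$ tiles exactly when $f\ge f_0$.

Let $s$ be the number of caps among $L$ and $R$. The face has $\kappa+2-s+f$ sides, an even number. If this is at least $6$, then $f\ge4-\kappa+s$. This bound is at least $1$, and it is at least $2$ if $s\ge1$ or $\kappa\le2$. So $f\ge f_0$.

Conversely, let $f\ge f_0$. If $s=0$, then $\kappa\ge2$ or $f\ge2$. If $s=1$, then $\kappa\ge2$ and $f\ge2$. If $s=2$, then $\kappa=3$ and $f\ge2$. In each case the face has at least $5$ sides, and hence at least $6$.
\end{proof}

\begin{proposition}\label{prop:unfold}
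The dual graph of a complete tiling is a $K$-web, and every $K$-web arises from exactly one complete tiling.
\end{proposition}

\begin{proof}
For the first claim, only the condition on faces needs proof. It follows from Lemma~\ref{lem:corner}, applied at each level.

Conversely, let $G$ be a $K$-web. We build a tiling $Y$ and a map $Y\to G^*$ one level at a time. Each tile is a copy of a polygon of $G^*$, with the same color, label, and rim side. A white polygon used as an apex tile is represented by a triangle, followed at the next level by a cap if it has more than three sides. A polygon and a choice of base determine the letters on the tile.

Start at the corner containing gap $0$, and lay an apex tile for each polygon around it, with seams as in $G^*$. Suppose that the tiles of level at most $N$ have been laid, including stubs, so that the frontier is an $N$-word. On each letter that is not underlined, lay a copy of the polygon across that side in $G^*$, or the pending cap. At each corner $z$ of level $N$, go around the image of $z$ and lay a tile with lowest corner $z$ for each polygon not yet accounted for. If the image is an interior face, Lemma~\ref{lem:corner} shows that this is possible. If it is a boundary face, the tiles on the two sides of $z$ are separated by a gap, and there is no obstruction. Finally, cover the new sides $123$ with black tiles and add the stubs. The frontier is now an $(N+1)$-word.

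In the union $Y$ of all levels, every point has the same neighborhood as its image. So $Y\to G^*$ is a connected covering of a simply connected complex, and hence an isomorphism. Thus $Y$ is a finite complete tiling with dual graph $G$. Every step was forced, which gives uniqueness.
\end{proof}

Propositions~\ref{prop:peel} and~\ref{prop:unfold}, with (T3), show that $\Gamma$ is a bijection as claimed.

\subsection{$K$-promotion is rotation}\label{sec:promotion}

\begin{proposition}\label{prop:rot}
We have $\Gamma(\psi T)=\rot\,\Gamma(T)$.
\end{proposition}

\begin{proof}
Lay the tiles of $T$ level by level. Within a level, first lay the tiles based on sides, then the apex tiles from left to right, and then the stubs. As an exception, lay each cap together with its triangle. The first tile belongs to boundary vertex $1$ and has top $\ul1\,\D^j\E$. All later changes occur to the right of its first letter.

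Let $Z$ stand for $2$ or the top of a cap. Each later step adds one polygon, in one of four ways.
\begin{enumerate}
\item[(a)] It inserts a closed word.
\item[(b)] It replaces $U\in\{\A,\dots,\E\}$ by the word $W(U)$ of a white vertex of degree $k+3$. Here
\[
W(\B)=1\cdot123^k\cdot23,\qquad W(\CC)=1\cdot123^k\cdot3,\qquad W(\D)=12\cdot123^k\cdot3.
\]
The word $W(\A)$ is $W(\B)$ without its first $3$, and $W(\E)$ is $W(\D)$ without its last $1$. For $k=0$ we have $W(U)=U$.
\item[(c)] It replaces $x\in\{1,2,3,12,23,123\}$ by the word $K(x)$ of a black vertex. If $2\in x$, this is the top of the tile with base $x$. For an inner tile, $K(1)=\A\B^\alpha\CC\D^\beta$ and $K(3)=\B^\alpha\CC\D^\beta\E$. For an outer tile, $K(1)$ and $K(3)$ are $\B^i\,\ul{13}\,\D^j$ without its first $3$ or last $1$, respectively.
\item[(d)] It replaces $\E\cdot\A$ by $Z$, or $3\cdot1$ by $\B^iX\D^j$ with $X\in\{\CC,\ul{13}\}$.
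\end{enumerate}
In (d), our ordering ensures that the second letter belongs to a tile whose base is a side starting at the middle corner. That base is $2$ or $12$ in the first case, and $\B$ or $\CC$ in the second. So the middle corner has $a\ge1$ in the first case, and $b\ge1$ in the second.

We claim that the slide carries each step to a step that adds the same polygon along the same sides, and that $H$ leaves the old and new segments with the same value. Let $H$ and $(a,b)$ now denote the values on entering the segment. By \eqref{eq:holes}, row $1$ cannot fire at a letter whose first weight coordinate exceeds $a$. Until row $1$ fires, row $2$ cannot fire at a letter whose second coordinate exceeds $b$. With the conditions just noted, this shows that nothing fires in (a), in (d), in $W(\A)$, or in $K(1)$.

\emph{The words $W(\B)$ and $W(\CC)$.} Nothing fires unless $2\in H$ and $b=1$. Then row $2$ fires at every letter containing $3$. The first $3$ moves to $H$ if $3\notin H$, and in $W(\CC)$ the last letter takes $2$ from $H$. The result is $W(\A)$ if $3\notin H$, and $W(\B)$ otherwise.

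\emph{The words $W(\D)$ and $W(\E)$.} Nothing fires unless $1\in H$ and $a=1$. Then row $1$ fires at every letter containing $2$. In $W(\E)$ the last such letter takes $1$ from $H$, which gives $W(\D)$. If $2\in H$, nothing else happens. If $2\notin H$, the first $2$ moves to $H$, which gives $W(\CC)$. If in addition $b=0$, row $2$ then fires as in the previous case, giving $W(\A)$ or $W(\B)$.

These outcomes and the final $H$ do not depend on $k$, so the claim holds for (b). It also follows that a side of a white tile never slides to $13$.

\emph{The word $K(3)$.} Nothing fires unless $2\in H$ and $b=1$. Then row $2$ fires in each $\B$ and in the middle letter. The first $3$ moves to $H$ if $3\notin H$. The middle letter takes $2$ from $H$, so $\CC$ becomes $\B$, or $\ul{13}$ becomes $\ul{123}$. Nothing fires afterwards. The result is $K(2)$ or $K(23)$ for the same polygon, just as $3$ slides to $2$ or $23$.

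\emph{The words $K(x)$ with $2\in x$.} Row $2$ can fire only in the part $\B^iX$, and it does so exactly when $3\in x$, $2\in H$, and $b=1$. Row $1$ can fire only in the part $X\D^j$, and it does so exactly when $1\in H$ and $a=1$. These are the conditions for firing at $x$ itself. There are three possible effects.
\begin{itemize}
\item If row $2$ fires and $3\notin H$, the first $3$ moves to $H$.
\item If row $1$ fires and $1\notin x$, the deleted last $1$ is restored from $H$.
\item If row $1$ fires and $2\notin H$, the first $2$ of $X\D^j$ moves to $H$. So $\ul{123}$ becomes $\ul{13}$, or the first $\D$ of an inner tile becomes $\CC$.
\end{itemize}
In the third case $3\notin x$, since $x$ does not slide to $13$, and the result is $K(1)$. In all cases we get $K(x')$ for the same polygon, where $x$ slides to $x'$. This proves the claim.

Finally, $\psi$ sends the first frontier $\ul1\,\D^j\E$ to $\A\B^j\,\ul3$. This is the top of the same polygon based at the next corner. By the claim, the slid steps build a complete tiling with frontier $\psi T$ on the same complex, starting from gap $1$. By Proposition~\ref{prop:peel}, it is the tiling of $\psi T$.
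\end{proof}

\subsection{$K$-evacuation is reflection}\label{sec:evacuation}
Write $\lambda_G$ for the array of the tableau with web $G$. By Proposition~\ref{prop:rot}, the weight of $\lambda_G(i,j)$ is the weight of gap $j$ when $G$ is tiled starting from gap $i$.

Call a white vertex \newword{pendant} if it is trivalent and has two neighbors of degree one. The \newword{core} of $G$ is what remains after deleting the vertices of degree one and the pendant vertices. An \newword{ear} of a connected $K$-web is one of the following, together with the deleted vertices that hang from it:
\begin{enumerate}
\item a vertex $P$ of degree one in the core;
\item adjacent vertices $P,Q$ of degree two in the core, with an interior face on one side of the path through them and nothing attached on that side.
\end{enumerate}
The boundary vertices of an ear are consecutive. In a disconnected $K$-web, we call a component with consecutive boundary vertices an ear; one always exists.

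\begin{lemma}\label{lem:ear}
A connected $K$-web whose core has at least two vertices has an ear.
\end{lemma}

\begin{proof}
Suppose the core has no vertex of degree one, and take the outer cycle of an end block of the core. Let it have length $\ell$, and let $\ell_0$ of its vertices have no edge inside it. Apply Euler's formula to the cycle together with its interior. Faces have at least six sides and inside vertices have degree at least three, so
\[
6\le\sum_{v\text{ on the cycle}}(5-2\deg v)\le \ell_0-(\ell-\ell_0),
\]
where degrees are taken in this subgraph. Hence at least six edges of the cycle join two of the $\ell_0$ vertices. One that avoids the cut vertex of the block gives an ear.
\end{proof}

\begin{proposition}\label{prop:refl}
We have $\Gamma(\epsilon T)=\refl\,\Gamma(T)$.
\end{proposition}

\begin{proof}
By (G3), we must show that $\lambda_G(i,j)=\lambda_{\refl G}(-j,-i)$. Both arrays obey the local rule, so by (G1) it suffices to compare them along one chain. As there are no empty letters, it suffices to compare weights. We use induction on the number of edges plus the number of interior faces.

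Suppose $G$ has an ear, occupying the interval $I$ from gap $u$ to gap $v$. Cut the edges between the ear and the rest. Finish each loose edge with a new vertex of degree one or a new pendant vertex, as its color requires. This gives two smaller $K$-webs, $G'$ from the rest and $G''$ from the ear.

Tile $G$ starting from $u$. We check that each cut edge is dual to a seam. If $P$ is the first core vertex of the ear, then it is an apex tile at $u$, and its cut edge is its last side. In an ear of the second kind, $Q$ is based on the preceding side of $P$, which is $\CC$ or $\D$ if $P$ is black, and $2$ or $23$ if $P$ is white. The cut edge of $Q$ is its last side, which is therefore $3$ or $\E$. So all cut edges are seams, and the tiles across them are apex tiles.

Consequently the ear and the rest are each a tiling, with unchanged letters. (This is also clear when the ear is a component.) Starting from $u$, the word of $G$ thus agrees with that of $G''$ on $I$, and with that of $G'$ after $I$. By (G2), the weights of $\lambda_G$ agree with those of $\lambda_{G''}$ on subintervals of $I$, and with those of $\lambda_{G'}$ on intervals containing $I$. The mirror image of an ear is an ear, so the same holds for $\refl G$. By induction, the two arrays agree along any chain through $I$.

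By Lemma~\ref{lem:ear}, it remains to treat a connected web with at most one core vertex. There are three cases.

If $G$ is a single white vertex with its neighbors, then $\psi T=T$. So $\lambda_T(-j,0)=\lambda_T(0,j)$ and $\epsilon T=T$, as required.

If the core is an interior black vertex, start from a gap between two pendant vertices. Then $\refl G=G$, $\psi^2T=T$, and
\[
T=\A\B^\alpha\CC\D^\beta\E,\qquad \psi T=1\cdot\A\B^\alpha\D^\beta\E\cdot3.
\]
When these words are written out, their prefixes of each odd length have equal shapes. So again $\lambda_T(-j,0)=\lambda_T(0,j)$ for all $j$.

If the core is a boundary vertex of degree $k$, take $T=1\cdot\D^{k-1}\E$, whose mirror image is $\A\B^{k-1}\cdot3$. For $1\le i\le k$, the word starting from gap $q-2i$ begins with $\A\B^{i-1}$. For $1\le i<k$, the word starting from gap $q-2i-1$ begins with $1\cdot\A\B^{i-1}$. These have the same shapes as the corresponding prefixes of $\A\B^{k-1}\cdot3$, so (G3) applies.
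\end{proof}

Theorem~\ref{thm:main} is now proved. We record one consequence. Let $\bar G$ be obtained from $G$ by replacing each label $\alpha$ with $\beta=k-3-\alpha$. The list of tiles is symmetric under $\#$ once $\alpha$ and $\beta$ are exchanged, so $\Gamma(T^\#)=\refl\,\overline{\Gamma(T)}$. Comparing with Proposition~\ref{prop:refl} gives
\begin{equation}\label{eq:dual}
\lambda_{\bar G}(j,i+q)=\lambda_G(i,j)^\vee,
\end{equation}
where $\vee$ denotes the complement in the $3\times d$ rectangle.

\subsection{Orbit structure}\label{sec:orbits}
Let $S_1,S_2,S_3$ be $e$-element subsets of $\mathbb Z/m\mathbb Z$. They define a periodic word $x$ with letters $x_j=\{i:j\in S_i\}$. Give its positions their \newword{minimal weights}: those consistent with the letters, with $a$ and $b$ as small as possible while every letter can be read.

Let $\mathcal B(m,e)$ be the set of these words in which $a$ vanishes somewhere and $b$ vanishes nowhere. For $x\in\mathcal B(m,e)$, call a letter \newword{critical} if it contains $2$ and $3$ and is read at $b=1$. Cut $x$ at the positions where $a=0$, and let $n(x)$ be the number of pieces per period that contain a critical letter.

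\begin{lemma}\label{lem:cycle}
Among the $\binom me^3$ periodic words, $a$ and $b$ both vanish somewhere in $\binom me\binom{m-1}e^2$, and neither vanishes in $\binom me\binom{m-1}{e-1}^2$. Moreover,
\[
|\mathcal B(m,e)|=\binom me\binom{m-1}e\binom{m-1}{e-1}.
\]
\end{lemma}

\begin{proof}
Let $s_i\colon\mathbb Z\to\mathbb Z$ increase by one from $j-1$ to $j$ exactly when $j\in S_i$. Put $r(t)=\max_j\bigl(s_2(j)-s_1(j-t)\bigr)$. The minimal weights have $a(j)=r(1)+s_1(j)-s_2(j)$, so $\min a=r(1)-r(0)$. The function $r$ grows by $0$ or $1$ at each step and by $e$ over a period. Rotating $S_1$ translates $r$. So exactly $e$ of the $m$ rotations of $S_1$ make $a$ nonvanishing. Independently, exactly $e$ of the $m$ rotations of $S_3$ make $b$ nonvanishing.
\end{proof}

\begin{theorem}\label{thm:orbits}
Let $q=d+c+2$ with $d,c\ge1$. Let $p\ge2$ divide $q$, and put $m=q/p$. The number of elements of $\inc^{\le q}(3\times d)$ fixed by $\psi^m$ is
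\[
\begin{cases}
\binom me\binom{m-1}e^2&\text{if $p\ge3$ and $d=pe$,}\\[3pt]
\sum_{x\in\mathcal B(m,e)}\bigl(p\,n(x)-2\bigr)&\text{if $d=pe-1$,}\\[3pt]
\binom me\binom{m-1}{e-1}^2&\text{if $p\ge3$ and $d=pe-2$,}\\[3pt]
M(-1)&\text{if $p=2$ and $d$ is even,}\\[3pt]
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
We count $K$-webs with $p$-fold rotational symmetry. Such a web can be drawn symmetrically. Its center lies in a face or at an interior vertex, since the two ends of an edge have different colors. We tile it starting from the center, with cyclic frontiers. The initial frontier is
\begin{itemize}
\item the empty word at weight $(0,0)$, for a face;
\item $\B^k$ at weight $(0,1)$, for a black vertex of degree $k$, whose label we set aside;
\item $123^k$ at weight $(1,1)$, for a white vertex of degree $k$.
\end{itemize}
The proof of Lemma~\ref{lem:corner} applies at the corners of the central polygon. There $\kappa=1$ and $x=x'=\B$ in the black case, while $\kappa=3$, $x=\D$, and $x'=\B$ in the white case. So the proof of Proposition~\ref{prop:unfold} gives a unique tiling from the center. By uniqueness, its frontier has period $m$. By (T1), the frontier carries its minimal weights. By (T3), the number of $1$'s in it is $pe=d$, $d+1$, or $d+2$ in the three cases, respectively.

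Conversely, apply (P1)--(P3) to a cyclic word of length $q$ and period $m$, with its minimal weights. If the whole word lies at the top level, cut it into blocks cyclically. The process continues, with the same proof of uniqueness, until one of the following occurs: the word is empty; it is $\B^k$ or $\D^k$, which cannot be cut into blocks; or (P2) produces $123^k$. By minimality, the final weights are $(0,0)$, $(0,1)$, $(1,0)$, and $(1,1)$, respectively.

No rule changes whether $a$ vanishes somewhere on the frontier, and the same holds for $b$. So the process ends at a face when both vanish, at $\B^k$ for words in $\mathcal B(m,e)$, and at $123^k$ when neither vanishes. When $b$ never vanishes, critical letters occur only in the rules that replace $\B$, $23$, or $123$ at $b=1$. In those rules both segments contain a critical letter and have $a>0$ at all inner positions. Hence $n(x)$ is unchanged by the rules, and a central black vertex has degree $k=p\,n(x)$. It has $p\,n(x)-2$ possible labels.

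Lemma~\ref{lem:corner} shows that all other interior faces have at least six sides. For $p\ge3$, a central interior face has at least $2p\ge6$ sides, and a central vertex has degree at least $3$. So every such tiling gives a $K$-web, and Lemma~\ref{lem:cycle} yields the stated counts. For $p=2$ and odd $d$, the center must be black. The formula still holds, since a vertex of degree $2$ contributes zero.

It remains to treat $p=2$ and even $d$. Here the center is not black, so the half-turn pairs up the interior black vertices. Changing one label in each pair shows that there are as many webs with $\rot^mG=G$ as with $\rot^mG=\bar G$. By \eqref{eq:dual}, the latter condition implies
\begin{equation}\label{eq:half}
\lambda_G(j-m,m)=\lambda_G(0,j)^\vee\qquad(0\le j\le m).
\end{equation}
Conversely, \eqref{eq:dual} and \eqref{eq:half} show that the arrays of $\bar G$ and $\rot^mG$ agree along the chain $(m,m),\dots,(m,2m),\dots,(0,2m)$. So \eqref{eq:half} is equivalent to $\rot^mG=\bar G$. Now apply (G1) to the chain $(0,0),\dots,(0,m),\dots,(-m,m)$. The webs satisfying \eqref{eq:half} correspond to the closed words fixed by $\#$, and there are $M(-1)$ of these by Section~\ref{sec:pp}.
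\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Let $\zeta$ be a primitive $p$th root of unity, where $p\mid q$ and $p\ge3$. For $0\le r<p$, the ratio $[pk+r]!/([p]!)^k$ tends to $k!\,[r]!_\zeta$ as $t\to\zeta$. Substitute this in \eqref{eq:macmahon}. The numerator vanishes to order $3m-2$. The denominator vanishes to the same order if $p$ divides one of $d,d+1,d+2$, and to order $3m-3$ otherwise. We find that $M(\zeta)$ equals the count in Theorem~\ref{thm:orbits} unless $d=pe-1$, in which case
\[
M(\zeta)=-\zeta(1+\zeta)\,|\mathcal B(m,e)|.
\]
This last formula also holds for $p=2$ and odd $d$, where both sides vanish.

Thus cyclic sieving can fail only at a divisor $p\ge2$ of $\gcd(d+1,c+1)$. For such $p$ we have $d+1=pe$ and $c+1=p(m-e)$, so $\mathcal B(m,e)$ is nonempty. If $p\ge4$, then $M(\zeta)$ is not real and cyclic sieving fails. If $p\in\{2,3\}$, the number of fixed points exceeds $M(\zeta)$ by $p\sum_x(n(x)-1)$, where every $n(x)\ge1$.

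Each piece counted by $n(x)$ contains a letter with a $2$ and begins with a letter without one. So $n(x)\le\min(e,m-e)$. If $e\ge2$ and $m-e\ge2$, the word with period $1\cdot123^{e-2}\cdot23\cdot1\cdot23\cdot\varnothing^{m-e-2}$ has $n(x)=2$. Hence the count is correct at $p$ exactly when $p\le3$ and $p=\min(d,c)+1$. This holds for every divisor $p\ge2$ of the gcd precisely when the gcd is $1$ or $\min(d,c)\le2$.
\end{proof}

\begin{example}
For the $3\times3\times3$ box, $q=8$. The set $\mathcal B(2,1)$ has two elements, both with $n=1$, so $\psi^2$ has $4$ fixed points. Two of the $54$ elements of $\mathcal B(4,2)$ have $n=2$, so $\psi^4$ also has $4$ fixed points. The $980$ plane partitions therefore form two orbits of size $2$ and $122$ orbits of size $8$. The short orbits are the second web of Figure~\ref{fig:webs} with its two possible labels.
\end{example}

\section{Final remarks}\label{sec:final}

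For a $K$-web without isolated vertices, counting edges gives
\[
3d-q=2\sum_{\text{white}}(\deg v-3)+\sum_{\text{interior black}}(\deg v-3)+\sum_{\text{boundary}}(\deg v-1).
\]
So the standard tableaux correspond exactly to Kuperberg's non-elliptic webs, on which all labels are forced to be $0$.

On standard rectangular tableaux, evacuation coincides with $\#$. For increasing tableaux the two can differ, although they agree on the outer boxes of the rectangle \cite{Frames}. In three rows, the labels account for the whole difference. Both operators reflect the web, but $\epsilon$ keeps the labels and $\#$ replaces $\alpha$ by $k-3-\alpha$.

Our results are combinatorial, and we have not attached invariants to $K$-webs. Theorem~\ref{thm:csp} shows that a representation with a $K$-web basis permuted by rotation cannot in general have its character given by MacMahon's polynomial.

\begin{prob}
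Find invariant polynomials and skein relations for $K$-webs that extend those of \cite{Kup,Kim}, as \cite{PPS} does for two rows. What do the labels mean algebraically?
\end{prob}

\begin{thebibliography}{GPP+}

\bibitem[CF]{CF} P.~Cameron and D.~Fon-Der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. \textbf{16} (1995).

\bibitem[DPS]{DPS} K.~Dilks, O.~Pechenik, and J.~Striker, \emph{Resonance in orbits of plane partitions and increasing tableaux}, J. Combin. Theory Ser. A \textbf{148} (2017).

\bibitem[FKK]{FKK} B.~Fontaine, J.~Kamnitzer, and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013).

\bibitem[FP]{FP} S.~Fomin and P.~Pylyavskyy, \emph{Tensor diagrams and cluster algebras}, Adv. Math. \textbf{300} (2016).

\bibitem[GPP+]{GPPSS} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~Swanson, \emph{Rotation-invariant web bases from hourglass plabic graphs}, arXiv:2306.12501.

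\bibitem[GPSS]{GPSS} C.~Gaetz, O.~Pechenik, J.~Striker, and J.~Swanson, \emph{Curious cyclic sieving on increasing tableaux}, Enumer. Comb. Appl. \textbf{2} (2022).

\bibitem[Kim]{Kim} J.~Kim, \emph{Rotation invariant webs for three row flamingo Specht modules}, preprint (2024).

\bibitem[KK]{KK} M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999).

\bibitem[Kup]{Kup} G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996).

\bibitem[Pec1]{Pec} O.~Pechenik, \emph{Cyclic sieving of increasing tableaux and small Schr\"oder paths}, J. Combin. Theory Ser. A \textbf{125} (2014).

\bibitem[Pec2]{Frames} O.~Pechenik, \emph{Promotion of increasing tableaux: frames and homomesies}, Electron. J. Combin. \textbf{24} (2017).

\bibitem[PP]{PP} R.~Patrias and O.~Pechenik, \emph{Tableau evacuation and webs}, Proc. Amer. Math. Soc. Ser. B \textbf{10} (2023).

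\bibitem[PPR]{PPR} T.~K.~Petersen, P.~Pylyavskyy, and B.~Rhoades, \emph{Promotion and cyclic sieving via webs}, J. Algebraic Combin. \textbf{30} (2009).

\bibitem[PPS1]{PPS} R.~Patrias, O.~Pechenik, and J.~Striker, \emph{A web basis of invariant polynomials from noncrossing partitions}, arXiv:2112.05781.

\bibitem[PPS2]{PPS2} R.~Patrias, O.~Pechenik, and J.~Striker, \emph{Promotion digraphs}, arXiv:2508.10969.

\bibitem[Rho]{Rho} B.~Rhoades, \emph{A skein action of the symmetric group on noncrossing partitions}, J. Algebraic Combin. \textbf{45} (2017).

\bibitem[RS]{RS} D.~Rush and X.~Shi, \emph{On orbits of order ideals of minuscule posets}, J. Algebraic Combin. \textbf{37} (2013).

\bibitem[RSW]{RSW} V.~Reiner, D.~Stanton, and D.~White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A \textbf{108} (2004).

\bibitem[Sta]{Sta} R.~Stanley, \emph{Symmetries of plane partitions}, J. Combin. Theory Ser. A \textbf{43} (1986).

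\bibitem[Ste]{Ste} J.~Stembridge, \emph{Some hidden relations involving the ten symmetry classes of plane partitions}, J. Combin. Theory Ser. A \textbf{68} (1994).

\bibitem[TY]{TY} H.~Thomas and A.~Yong, \emph{A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus}, Algebra Number Theory \textbf{3} (2009).

\end{thebibliography}

\end{document}
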